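# Pairing of Fermions with Unequal Effective Charges Persists at Every Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** An artificial magnetic field can act with different strengths on the two members of a Cooper pair. A calculation with a single pair mode predicted that the phase diagram of such a three-dimensional gas breaks up into isolated superconducting (SC) islands. In this Letter, we diagonalize the mean-field pairing susceptibility in all pair modes. For two nonzero charges of the same sign, the normal state is unstable at low temperature for every field and every attraction. We obtain the weak-coupling critical temperature, and show that no order parameter, even one appearing through a first-order transition, raises it by more than a constant factor. The charge ratio 1/2 is singled out by an exact nesting, and strongly unequal charges can condense in an excited pair Landau level. If one component is neutral, pairing requires a finite attraction. At low fields, the upper critical field depends only on the total charge, up to a correction of order $(T_C/E_F)^2$. We calculate this correction and find that it changes sign with temperature.

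---

Ultracold atoms allow Bardeen-Cooper-Schrieffer (BCS) theory to be tested with pairs whose two members are not equivalent. Differences in density and mass are the familiar examples. Light-induced artificial magnetic fields [1] provide another, because the field felt by an atom depends on its internal state. The two components then behave as particles of different charge in a common field.

Ünal and Oktel [2] calculated the mean-field phase diagram of such a gas, extending earlier work on rotating fermions [3,4]. They found field windows without any SC transition, isolated SC islands, and reentrance in temperature. They also estimated a low-field pair-breaking limit set by the difference of the Lorentz forces. Their calculation keeps one pair mode: the lowest Landau level (LL) of the pair, with zero momentum along the field.

There are reasons to look beyond this mode. For equal charges with a Zeeman splitting, Fulde-Ferrell-Larkin-Ovchinnikov modulation [5] along the field is known to assist pairing. This has been shown semiclassically [6], in the quantum limit [7], and for many quantized levels [8]. A Zeeman splitting can also favor excited pair LLs [9]. For unequal charges, finite-momentum pairing has been studied on a ring [10], where there are no LLs.

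In this Letter, we treat the three-dimensional problem without restricting the pair field. We show that the modulation mechanism of Refs. [7,8] closes all the normal windows at zero temperature. We determine which pair mode condenses at weak coupling, and we bound the transition temperature from both sides in the full nonlinear theory. We then replace the estimated low-field limit by a controlled expansion. All statements refer to mean-field theory in the pairing channel, as in Ref. [2].

We set $\hbar=m=k_B=1$. The cyclotron frequencies are $\omega_i=q_iB$, with $0<\omega_r=\omega_2/\omega_1<1$ unless stated otherwise. We write $\Omega=\omega_1+\omega_2$ and $p_i=\omega_i/\Omega$. The single-particle energies are $\xi_{in}(k)=k^2/2+\omega_i(n+\frac12)-\mu_i$, and the $\mu_i$ give both components the same density $\rho$. At $T=0$,

$$
\omega_1\sum_n k_{1n}=\omega_2\sum_{n'}k_{2n'}=2\pi^2\rho,\qquad k_{in}=\sqrt{2\mu_i-\omega_i(2n+1)},\tag{1}
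$$

where the sums run over occupied levels. The $\mu_i(T)$ are bounded above, since every state below $\mu_i$ is at least half filled. Throughout, $C$ denotes constants independent of the temperature, the coupling and the pair mode.

The components interact through a broad resonance with $g=4\pi a_s<0$. Relative to the normal state, the grand potential of a pair field $\Delta(\mathbf r)$ is

$$
\mathcal F=-\frac1{g_0}\int|\Delta|^2-T\,\mathrm{Tr}\left[\ln(1+e^{-H_\Delta/T})-\ln(1+e^{-H_0/T})\right].\tag{2}
$$

The Nambu Hamiltonian $H_\Delta$ has diagonal entries $\xi_{1a}$ and $-\xi_{2b}$. Its off-diagonal entries are $\Delta_{ab}=\int\phi_{1a}^*\phi_{2b}^*\Delta$, where the $\phi$ are single-particle eigenstates. Let $S=\xi_1+\xi_2+\mu_1+\mu_2$ be the kinetic energy of a pair. We regularize by multiplying $\Delta_{ab}$ by $e^{-\tau S/2}$, setting $g_0^{-1}=g^{-1}-\int_\tau^\infty dt\,(4\pi t)^{-3/2}$, and letting $\tau\to0$.

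To second order, $\mathcal F=\langle\Delta,(|g|^{-1}-\chi)\Delta\rangle$. Here $\langle\Delta,\chi\Delta\rangle$ is $\sum_{ab}\Pi(\xi_{1a},\xi_{2b})|\Delta_{ab}|^2$ minus the counterterm, and

$$
\Pi(x,y)=\frac{\tanh(x/2T)+\tanh(y/2T)}{2(x+y)}\ \ge 0 .\tag{3}
$$

The normal state is unstable if $\chi$ has spectrum above $1/|g|$. We call the highest such temperature $T_C$. The criterion is the same at fixed densities, since a density shift of order $\Delta^2$ affects the free energy only at order $\Delta^4$.

To control first-order transitions we use a second criterion, in the manner of Ref. [11]. The trace term in Eq. (2) comes from minimizing $\mathrm{Tr}\,H_\Delta\Gamma-T\mathcal S(\Gamma)$ over matrices $0\le\Gamma\le1$, where $\mathcal S$ is the fermionic entropy. With $\Gamma_0=(1+e^{H_0/T})^{-1}$ and $\mathcal K(x)=x\coth(x/2T)$, Lemma 1 of Ref. [12] gives

$$
\mathrm{Tr}\,H_0(\Gamma-\Gamma_0)-T[\mathcal S(\Gamma)-\mathcal S(\Gamma_0)]\ge\mathrm{Tr}\,\mathcal K(H_0)(\Gamma-\Gamma_0)^2 .
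$$

The right side is at least $\sum_{ab}[\mathcal K(\xi_{1a})+\mathcal K(\xi_{2b})]|\alpha_{ab}|^2$, where $\alpha$ is the off-diagonal block of $\Gamma$. We add the pairing term $2\mathrm{Re}\sum\Delta_{ab}^*\alpha_{ab}$ and minimize over $\alpha$. For every $\Delta$, this yields

$$
\mathcal F\ge\langle\Delta,(|g|^{-1}-\chi^+)\Delta\rangle,\tag{4}
$$

where $\chi^+$ is built from $\Pi^+=[\mathcal K(x)+\mathcal K(y)]^{-1}$ in place of $\Pi$. Comparison at small $\Delta_{ab}$, together with $\mathcal K(x)\ge\max(2T,|x|)$, gives

$$
\Pi\le\Pi^+\le\frac1{\max(4T,|x|+|y|)} .\tag{5}
$$

When the spectrum of $\chi^+$ lies below $1/|g|$, the normal state is the absolute minimum. It then also beats phase-separated states of the same densities.

Both operators can be diagonalized exactly. The projector on level $n$ has the kernel $(\omega_i/2\pi)L_n(\omega_ir_\perp^2/2)e^{-\omega_ir_\perp^2/4}$ times a gauge phase linear in $\omega_i$, with $L_n$ a Laguerre polynomial. A product of two such kernels carries the phase of the total charge. Expanding its radial part in Laguerre functions therefore writes it as a sum of LL projectors of the pair. (A related basis for two particles in unequal fields appears in Ref. [13].) For any function $F$, the form $\sum F(\xi_{1a},\xi_{2b})|\Delta_{ab}|^2$ is thus diagonal in the pair level $N$ and the axial momentum $Q$, with eigenvalue

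$$
F_N(Q)=D\sum_{n,n'}w_N(n,n')\int\frac{dk}{2\pi}F\big(\xi_{1n}(k),\xi_{2n'}(Q-k)\big),\qquad D=\frac{\omega_1\omega_2}{2\pi\Omega},\tag{6}
$$

$$
w_N(n,n')=\int_0^\infty dx\,e^{-x}L_N(x)L_n(p_1x)L_{n'}(p_2x).\tag{7}
$$

The weights are nonnegative, because a pointwise product of positive kernels is positive. They vanish for $N>n+n'$ by orthogonality. The Laguerre generating function gives

$$
Z_N(s_1,s_2)\equiv\sum_{n,n'}w_N(n,n')s_1^ns_2^{n'}=\frac{(p_1s_1+p_2s_2-s_1s_2)^N}{(1-p_2s_1-p_1s_2)^{N+1}} .\tag{8}
$$

It follows that $Z_N\le Z_0$ for $0\le s_i<1$, and that $\sum_{n'}w_N=1/p_2$ and $\sum_nw_N=1/p_1$. Two special cases are

$$
w_0(n,n')=\binom{n+n'}{n}p_2^np_1^{n'},\qquad w_n(n,0)=p_1^n .
$$

The gap equation of Ref. [2] is $\chi_0(0)=1/|g|$, up to a temperature-independent shift of $1/a_s$ due to a different counterterm.

We first dispose of the high-energy states. By Eq. (8), the eigenvalue belonging to $F=e^{-tS}$ is

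$$
D(4\pi t)^{-1/2}e^{-t(Q^2/4+\Omega/2)}Z_N(e^{-t\omega_1},e^{-t\omega_2}).\tag{9}
$$

This is largest at $N=Q=0$. It equals $(4\pi t)^{-3/2}[1+O(t)]$ at small $t$ and decays exponentially at large $t$. Integrating over $t$ shows that the eigenvalues of $1/S^2$, and of $1/S$ minus the counterterm, are finite and bounded above uniformly in $N$ and $Q$.

Now fix a positive $E_c>2\sup_T(\mu_1+\mu_2)$. For $S>E_c$, Eq. (5) gives $\Pi\le\Pi^+\le1/S+E_c/S^2$. Hence

$$
\chi_N(Q)=D\sum_{n,n'}w_N(n,n')\int_{S<E_c}\frac{dk}{2\pi}\,\Pi+R_N(Q,T),\qquad R_N\le C,\tag{10}
$$

and the same holds for $\chi^+$ with $\Pi^+$.

For fixed $N$, the remainder $R_N$ of $\chi$ is finite and continuous down to $T=0$. To see this, write $\Pi=(1-f_1-f_2)/(\xi_1+\xi_2)$ with Fermi functions $f_i$. The sum rules for $w_N$ bound each $f_i$ term by $2\rho/E_c$, and dominated convergence applies. The explicit part of Eq. (10) involves only finitely many $n,n',N$ and a bounded range of $k$ and $Q$.

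By Eq. (5), one of these integrals can diverge as $T\to0$ only where $\xi_1$ and $\xi_2$ vanish together. This happens at the resonant momenta $Q_*=\pm k_{1n}\pm k_{2n'}$. Take $k_{1n},k_{2n'}>0$ and put $v=k_{1n}+k_{2n'}$. There are two kinds of resonance.

If the two signs are opposite, the particles counterpropagate and $\xi_1+\xi_2$ crosses zero with slope $\pm v$. At the crossing, $\xi_1=-\xi_2=h$, where $|h|\simeq k_{1n}k_{2n'}|Q-Q_*|/v$. In the two terms of Eq. (3) we use $x=\xi_1-h$ and $x=\xi_2+h$ as the variable. Then $dk/(\xi_1+\xi_2)$ becomes $dx/(vx)$ plus a smooth part, up to a relative error $O(h)$. For $U\gg T,|h|$ we have the principal-value integral

$$
\int_{-U}^U\frac{dx}{x}\tanh\frac{x\pm h}{2T}\simeq2\left[\ln\frac U{2\pi T}-\mathrm{Re}\,\psi\Big(\frac12+\frac{ih}{2\pi T}\Big)\right],
$$

where $\psi$ is the digamma function. As $T,h\to0$, the resonance therefore contributes

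$$
\int\frac{dk}{2\pi}\Pi=\frac1{\pi v}\left[\ln\frac1T-\mathrm{Re}\,\psi\Big(\frac12+\frac{ih}{2\pi T}\Big)\right]+\text{const}+o(1).\tag{11}
$$

The bracket equals $-\ln\max(T,|h|)+O(1)$ and is largest at $h=0$.

If the two signs are equal, the particles copropagate. We then use

$$
\Pi=\int_0^1\frac{d\theta}{4T}\,\mathrm{sech}^2\frac{\theta\xi_1-(1-\theta)\xi_2}{2T}.
$$

Near the resonance, the slope of $\theta\xi_1-(1-\theta)\xi_2$ in $k$ is bounded away from zero for all $\theta$. The integral over $k$ therefore stays bounded.

For $\Pi^+$, both kinds obey the same bound. One of the combinations $\xi_1\pm\xi_2$ has slope of magnitude $v+O(|Q-Q_*|)$. Moreover, $|\xi_1|+|\xi_2|$ exceeds both $|\xi_1\pm\xi_2|$ and a multiple of $|Q-Q_*|$. Equation (5) then gives

$$
\int\frac{dk}{2\pi}\Pi^+\le\frac1{\pi v}\ln\frac1T+C.\tag{12}
$$

Our first result follows at once. The lowest levels of both components are occupied at any field, and $w_0(0,0)=1$. Choose $N=0$ and $Q=k_{10}-k_{20}$, with $k_{i0}$ evaluated at $\mu_i(T)$. All other explicit terms in Eq. (10) are nonnegative, so

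$$
\chi_0(Q)\ge\frac{D}{\pi(k_{10}+k_{20})}\ln\frac1T-C\qquad(T\to0).\tag{13}
$$

*The normal state is therefore unstable at low temperature for every field, every nonzero charge ratio and every attraction.* The normal windows of Ref. [2] arise because $Q=0$ is resonant only when two Fermi momenta happen to agree.

We can also find the leading mode. Call a field *regular* if no LL threshold lies at the Fermi energy and all the numbers $\pm k_{1n}\pm k_{2n'}$ are distinct. Then $\mu_i(T)=\mu_i(0)+O(T^2)$, and any $Q$ is close to at most one resonance. Define

$$
\lambda=\frac{\omega_1\omega_2}{2\pi^2(\omega_1+\omega_2)}\ \max_{N,n,n'}\frac{w_N(n,n')}{k_{1n}+k_{2n'}},\tag{14}
$$

where $n,n'$ run over occupied levels. As $T\to0$, Eqs. (10)–(12) give

$$
\sup_{N,Q}\chi_N(Q)=\lambda\ln\frac{T_*}T+o(1),\qquad\sup_{N,Q}\chi^+_N(Q)\le\lambda\ln\frac1T+C.\tag{15}
$$

The scale $T_*>0$ collects the finite terms of the best mode and does not depend on $a_s$. For $T$ bounded away from zero, both suprema are bounded above, by Eqs. (5) and (10). Thus, as $a_s\to0^-$,

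$$
T_C=T_*\exp\left(-\frac1{4\pi|a_s|\lambda}\right)[1+o(1)].\tag{16}
$$

The instability occurs at a maximizer of Eq. (14), with $|Q|\to|k_{1n}-k_{2n'}|$. By Eqs. (4) and (15), the normal state is the absolute minimum for $T>CT_C$. *The true mean-field transition temperature thus lies between $T_C$ and $CT_C$, whatever the order of the transition and the structure of the condensate.*

We now show that irregular fields are isolated, with a single exception. Between thresholds the $k_{in}$ are analytic in $B$, so a coincidence of two resonances is either isolated or holds on the whole interval. Suppose the latter, and measure momenta in units of $\sqrt B$ so that the $\omega_i$ are constants. The coincidence has the form

$$
s\equiv|k_{1a}\pm k_{1b}|=|k_{2c}\pm k_{2d}|\ne0,
$$

with independent signs and level indices $a,b,c,d$. The quantity $s$ varies along the interval. From $k_{1a}^2-k_{1b}^2=2\omega_1(b-a)$ we obtain

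$$
k_{1n}^2=\frac{s^2}4+\frac{\omega_1^2(a-b)^2}{s^2}+\omega_1(a+b-2n),\tag{17}
$$

and similarly for component 2.

For $n=a$ or $b$, the momentum $k_{1n}$ is a rational function of $s$. For any other $n$ it has square-root branch points, and two such functions have the same branch points only if they are equal. Square roots with different branch points are linearly independent over the rational functions. Each would enter Eq. (1) with coefficient $\omega_1$, $-\omega_2$ or $\omega_1-\omega_2$, none of which vanishes. Hence no other level can be occupied.

The sum $\sum_nk_{in}$ then equals $s/2$ for one level, and $s$ or $2\omega_i/s$ for two. With $\omega_1>\omega_2$, Eq. (1) leaves only $\omega_1s/2=\omega_2s$. The exception is therefore $\omega_r=1/2$, at the fields where component 1 fills one level and component 2 fills two.

In that range $k_{20}-k_{10}=k_{10}-k_{21}$ identically. A single wave vector nests two counterpropagating pairs, and their logarithms add. Equations (15) and (16) then hold with

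$$
\lambda=\frac D\pi\left[\frac1{k_{10}+k_{20}}+\frac{2/3}{k_{10}+k_{21}}\right].\tag{18}
$$

At weak coupling, $T_C$ is thus exponentially larger at $\omega_r=1/2$ than at neighboring ratios. No other unequal ratio has such an enhancement over a range of fields.

The maximum in Eq. (14) need not occur at $N=0$. Let component 1 fill the levels $0,\dots,A$ with $A\ge1$, let its next level be just about to fill, and take $\omega_r\to0$. In units of $\sqrt{2\omega_1}$, we have $k_{1n}=\sqrt{A+1-n}$ and $k_{2n'}\to\sqrt{X-x}$, where $x=n'\omega_r$. Equation (1) becomes $\frac23X^{3/2}=\sum_{j=1}^{A+1}\sqrt j$, and the trapezoid rule gives $1<X<A+\frac32$.

For the mode $N=n=A$, $n'=0$, the ratio in Eq. (14) tends to $1/(1+\sqrt X)$. For $N=0$ it tends, uniformly in $x$, to

$$
\frac{x^ne^{-x}/n!}{\sqrt{A+1-n}+\sqrt{X-x}}.
$$

For $n=0$, the inequalities $e^x\ge1+x$ and $\sqrt{X-x}\ge\sqrt X-x$ bound this by $1/(\sqrt{A+1}+\sqrt X)$. For $n\ge1$, Stirling's inequality bounds it by $[2\pi n(A+1-n)]^{-1/2}\le(2\pi A)^{-1/2}$. For $A=n=1$ we use the sharper bound $1/e$.

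Since $e>1+\sqrt{5/2}$, and $\sqrt{2\pi A}>1+\sqrt{A+3/2}$ for $A\ge2$, every $N=0$ mode loses strictly. For each $A\ge1$ and sufficiently small $\omega_r$, there is therefore a field interval in which the weak-coupling instability occurs in an *excited* pair LL. This needs neither a Zeeman field nor a population imbalance.

True normal windows do exist when $\omega_2=0$. The second component then has plane waves with transverse energy $\omega_1x$. In Eq. (6), $D\sum_{n'}w_N$ is replaced by $(\omega_1/2\pi)\int_0^\infty dx\,W_{Nn}(x)$, where $W_{Nn}\le1$ is the squared LL form factor. Equation (9) has a finite limit as $\omega_2\to0$, so the high-energy bound is unchanged.

In the low-energy part we apply Eq. (5) and integrate over $x$ first:

$$
\chi_N^+(Q)\le C+\frac1\pi\sum_n\int_{\xi_{1n}+\mu_1<E_c}\frac{dk}{2\pi}\,\ln\left(1+\frac{E_c}{|\xi_{1n}(k)|}\right).\tag{19}
$$

The logarithm is integrable, even at a threshold, so this is bounded uniformly in $N$, $Q$ and $T$. *At any $B>0$, a charged-neutral mixture is normal at all temperatures unless the attraction exceeds a nonzero critical value.* By Eq. (4), this holds against all pair fields. The Cooper logarithm is lost because the neutral particle has a continuum of transverse energies, which its charged partner cannot match.

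At high fields, where both components occupy only their lowest levels, the prefactor in Eq. (16) can also be found. Here $k_{i0}=2\pi^2\rho/\omega_i$ and $N=0$. Setting $Q=k_{10}-k_{20}$ and $k=k_{10}+u$ gives $\xi_i=u(u+2k_{i0})/2$. A small region $|u|<u_0$ contributes

$$
(\pi v)^{-1}\ln\big(2e^{\gamma_E}\sqrt{k_{10}k_{20}}\,u_0/\pi T\big)
$$

to $\int dk\,\Pi/2\pi$, where $\gamma_E$ is Euler's constant. Outside this region we may set $T=0$. Then $\Pi=1/|u(u+v)|$, except on $-2k_{20}<u<-2k_{10}$, where it vanishes. This adds $(\pi v)^{-1}\ln(2v\sqrt{k_{10}k_{20}}/u_0|Q|)$.

As $k_{20}^2/\omega_2\to0$, the other terms of $\chi$ stay bounded while $\lambda$ grows as $1/v$. Taking weak coupling first, and writing $\omega^2=\omega_1\omega_2$, we find

$$
T_C\simeq\frac{4e^{\gamma_E}}{\pi}\,\frac{1+\omega_r}{1-\omega_r}\,k_{10}k_{20}\exp\left[-\frac{\pi^3\rho\,(1+\omega_r)^2}{|a_s|\,\omega^2\,\omega_r}\right].\tag{20}
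$$

For equal charges the two resonances merge at $Q=0$, and the exponent is $-2\pi^3\rho/|a_s|\omega^2$. Any fixed imbalance multiplies this by $(1+\omega_r)^2/2\omega_r>2$. Confinement to the lowest levels therefore does not by itself remove the effect of the imbalance. Equation (20) does not cover the nondegenerate limit $B\to\infty$ at fixed $a_s$.

Reentrance in temperature is also constrained. Equation (13) excludes a gas that is normal at $T=0$ and becomes SC on heating. At a regular field and weak coupling, Eq. (15) shows more: the normal state is unstable below $T_C$ and locally stable above it, outside a window whose relative width vanishes. At intermediate coupling, we do not exclude a normal interval between the low-temperature modulated phase and one of the islands of Ref. [2].

We finally turn to low fields. Let $T_{C0}$ and $\mu=k_F^2/2$ be the zero-field critical temperature and chemical potential. We take weak coupling at fixed $T/T_{C0}\in(0,1)$, so that $\epsilon=T/\mu\to0$. We consider $\Omega=O(T\epsilon)$, which is the scale of the upper critical field $B_{c2}$ [14]. With fermionic Matsubara frequencies $\nu$, and apart from the counterterm,

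$$
\chi_N(Q)=T\sum_\nu\int d^3r\,G_{\omega_1}(\mathbf r;\mu_1+i\nu)\,G_{\omega_2}(\mathbf r;\mu_2-i\nu)\,L_N(2y)e^{-y}e^{iQz},\tag{21}
$$

where $y=\Omega r_\perp^2/4$. The gauge-invariant Green function obeys $(E+\nabla^2/2-\omega_i^2r_\perp^2/8)G_{\omega_i}=\delta(\mathbf r)$. At zero field, $G_0=-e^{i\kappa r}/2\pi r$, with $\kappa^2=2E$ and $\gamma=\mathrm{Im}\,\kappa>0$.

As in the equal-charge expansions of Ref. [15], we go beyond the phase approximation by writing $G_{\omega_i}\simeq G_0(1+\omega_i^2u_1+\omega_i^4u_2)$. The coefficients satisfy

$$
\left(i\kappa\partial_r-r^{-1}\partial_r+\tfrac12\nabla^2\right)u_j=\tfrac18r_\perp^2u_{j-1},\qquad u_0=1 .
$$

The solutions that vanish at the origin are

$$
u_1=-\frac{irr_\perp^2}{24\kappa}+\frac{r^2}{24\kappa^2}+\frac{ir}{24\kappa^3},\qquad u_2=-\frac{r^2r_\perp^4}{1152\kappa^2}+\dots\tag{22}
$$

The dots stand for terms $r^j/\kappa^{8-j}$ with $1\le j\le5$ and bounded angular factors.

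The error in $G_{\omega_i}$ is exactly the oscillator resolvent, whose norm is at most $1/|\nu|$, applied to $\omega_i^6r_\perp^2u_2G_0/8$. In the $L^2$ norm, $\|G_0\|^2=1/2\pi\gamma$ and $\|r^jG_0\|=O(\gamma^{-j})\|G_0\|$. Also $\gamma|\kappa|\ge|\nu|$ and $\gamma^2\ge\nu^2/(2\mu+|\nu|)$. Each order of the expansion thus costs a factor

$$
\frac{\Omega^2}{\gamma^2|\nu|}=O\!\left(\epsilon\,\frac{T^2}{\nu^2}\right).
$$

Since $|L_N(2y)e^{-y}|\le1$, the Cauchy-Schwarz inequality bounds all terms beyond second order in Eq. (21) by $O(k_F\epsilon^3)$, uniformly in $N$ and $Q$.

The same expansion at $\mathbf r=0$ gives a density shift $O(\Omega^2/k_F)+O(k_FT\epsilon^3)=O(k_FT\epsilon^3)$. Hence $\mu_i-\mu=O(T\epsilon^3)$, which also changes $\chi$ only by $O(k_F\epsilon^3)$.

Reversing $\nu$ conjugates $G_0$ and the $u_j$, so the frequency sum keeps only the real part. Dropping corrections of relative order $|\nu|/\mu$ to the small terms costs another $O(k_F\epsilon^3)$. The product of Green functions becomes

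$$
|G_0|^2\left[1+(\omega_1^2+\omega_2^2)\frac{r^2-\gamma rr_\perp^2}{24k_F^2}-(\omega_1^2-\omega_2^2)^2\frac{r^2r_\perp^4}{1152k_F^2}\right].\tag{23}
$$

The leading term is the Helfand-Werthamer kernel [14], and it depends only on $\Omega$. Its strict maximum is at $N=Q=0$. Indeed, $|G_0|^2$ is a positive superposition of Gaussians $e^{-br^2}$, whose eigenvalues are proportional to $[(4b-\Omega)/(4b+\Omega)]^Ne^{-Q^2/4b}$. The corrections are $O(k_F\epsilon^2)$ and are smooth and even in $Q$, so they do not move the maximum.

We compare with an equal-charge gas of the same $\Omega$, using $\omega_1^2+\omega_2^2=[\Omega^2+(\omega_1-\omega_2)^2]/2$. We also use the identity

$$
\nabla\cdot\left(\tfrac12|G_0|^2r^2e^{-y}\,\mathbf r_\perp\right)=|G_0|^2e^{-y}\left(r^2-\gamma rr_\perp^2-r^2y\right),
$$

whose left side integrates to zero. The difference of the two susceptibilities is then

$$
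\delta\chi=\frac{(\omega_1-\omega_2)^2}{48k_F^2}\int d^3r\,P(r)\,r^2y\left(1-\frac{2y}3\right)e^{-y}+O(k_F\epsilon^3).\tag{24}
$$

Here $P(r)=T/[4\pi^2r^2\sinh(2\pi Tr/k_F)]$ is $T\sum_\nu|G_0|^2$ with $\gamma=|\nu|/k_F$. To leading order, $\Omega\,\partial_\Omega\chi=-\int d^3r\,Pye^{-y}$. The upper critical field therefore differs from that of two equal charges $(q_1+q_2)/2$ by

$$
\frac{\delta B_{c2}}{B_{c2}}=\frac{(\omega_1-\omega_2)^2}{48k_F^2}\left\langle r^2\left(1-\frac{2y}3\right)\right\rangle+O(\epsilon^3),\tag{25}
$$

where the average has weight $Pye^{-y}$. The first term is of order $\epsilon^2$.

Both limits of this coefficient are explicit. Near $T_{C0}$, $y$ is small and the average reduces to the ratio of $\int_0^\infty u^4du/\sinh u=93\zeta(5)/2$ and $\int_0^\infty u^2du/\sinh u=7\zeta(3)/2$. For $T\ll T_{C0}$, the normalization tends to $k_F/4\pi^2$. The numerator is then dominated by $\Omega^{-1/2}\ll|z|\ll k_F/T$, where $P\simeq k_F/8\pi^3|z|^3$ and the transverse integral equals $-4\pi/3\Omega$. Thus

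$$
\frac{\delta B_{c2}}{B_{c2}}\simeq
\begin{cases}
\dfrac{31\zeta(5)}{112\zeta(3)}\left(\dfrac{\omega_1-\omega_2}{2\pi T}\right)^2, & T\to T_{C0},\\[3mm]
-\dfrac{(\omega_1-\omega_2)^2}{72\,\mu\,\Omega}\ln\dfrac{T_{C0}}T, & T\ll T_{C0},
\end{cases}\tag{26}
$$

with $\epsilon\to0$ taken first. At fixed total charge, the asymmetry *raises* the critical field near $T_{C0}$ and lowers it at low temperature.

Unequal Lorentz forces therefore set no separate pair-breaking field at weak coupling. If $q_1q_2$ is held fixed, as in Ref. [2], then

$$
\frac{B_{c2}(\omega_r)}{B_{c2}(1)}=\frac{2\sqrt{\omega_r}}{1+\omega_r}\,[1+O(\epsilon^2)],
$$

simply because the total charge grows. For small $\omega_r$ this scales like the estimate $\sqrt{\omega_r}/(1-\omega_r)$ of Ref. [2], which may explain the agreement reported there.

In summary, fermions with unequal nonzero charges pair at every field once the pair may move along the field. The transition temperature between the former islands is exponentially small at weak coupling. Its exponent is given by Eq. (14) and holds against arbitrary mean-field order parameters. The ratio 1/2 has an exact double nesting, strong asymmetry can select excited pair levels, and a neutral component removes the weak-coupling instability altogether. At low fields the total charge fixes the critical field, with the asymmetry correction of Eq. (25). We have not determined the vortex structure of the modulated phases, and competition with density waves [4] and fluctuations lies outside the theory used here.

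---

[1] Y.-J. Lin, R. L. Compton, K. Jiménez-García, J. V. Porto, and I. B. Spielman, Nature **462**, 628 (2009).

[2] F. N. Ünal and M. Ö. Oktel, Phys. Rev. Lett. **116**, 045305 (2016); arXiv:1508.06051.

[3] H. Zhai and T.-L. Ho, Phys. Rev. Lett. **97**, 180414 (2006).

[4] G. Möller and N. R. Cooper, Phys. Rev. Lett. **99**, 190409 (2007).

[5] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[6] L. W. Gruenberg and L. Gunther, Phys. Rev. Lett. **16**, 996 (1966).

[7] Z. Tešanović, M. Rasolt, and L. Xing, Phys. Rev. Lett. **63**, 2425 (1989); M. Rasolt and Z. Tešanović, Rev. Mod. Phys. **64**, 709 (1992).

[8] K. W. Song and A. E. Koshelev, Phys. Rev. B **97**, 224520 (2018); Phys. Rev. X **9**, 021025 (2019).

[9] A. I. Buzdin and J. P. Brison, Phys. Lett. A **218**, 359 (1996).

[10] A. L. Subaşı and N. Ghazanfari, arXiv:2005.04276.

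[11] A. Freiji, C. Hainzl, and R. Seiringer, J. Math. Phys. **53**, 012101 (2012); B. Roos, arXiv:2407.00796.

[12] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

[13] G. Xu and C. Huang, arXiv:2603.11007.

[14] E. Helfand and N. R. Werthamer, Phys. Rev. **147**, 288 (1966).

[15] A. V. Vagov *et al.*, arXiv:1110.4772; R. L. Frank, C. Hainzl, and E. Langmann, arXiv:1706.05686.
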